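\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On minimizers of a free boundary problem near Simons' cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Allen--Cahn energy with an indicator potential, Liu, Wang and Wei found stable solutions near the minimal hypersurfaces asymptotic to Simons' cone, and then a global minimizer in $\R^8$ which is not one dimensional. We prove both results by a single comparison argument with explicit barriers, without Lyapunov--Schmidt reduction. The stable solutions we obtain are themselves global minimizers.
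\end{abstract}

\section{Introduction}

We study functions $u:\R^n\to[-1,1]$ which solve
\begin{equation}\label{FB}
\begin{cases}
\Delta u=0 &\text{in }\Omega:=\{|u|<1\},\\
|\nabla u|=1 &\text{on }\partial\Omega .
\end{cases}
\end{equation}
A solution is \emph{classical} if $\partial\Omega$ is smooth and $u$ is smooth on $\overline\Omega$. The associated energy is
\[
J(u;D)=\int_D\big(|\nabla u|^2+\chi_u\big),\qquad \chi_u:=\chi_{\{|u|<1\}} .
\]
We call $u\in H^1(D;[-1,1])$ a \emph{minimizer} in $D$ if $J(u;D)\le J(v;D)$ whenever $v-u\in H^1_0(D)$. A \emph{global minimizer} is a minimizer in every ball.

Near a free boundary point, \eqref{FB} is the one-phase problem of Alt and Caffarelli \cite{AC}. At large scales it is governed by minimal surfaces, as the Allen--Cahn equation is. Global minimizers are one dimensional for $n\le7$ \cite{V,S}, and so are classical stable solutions for $n=3$ \cite{CFFS}. For $n=9$, Kamburov \cite{K} constructed a monotone solution which follows the Bombieri--De Giorgi--Giusti graph, a counterpart of the Allen--Cahn solution of del Pino, Kowalczyk and Wei \cite{DKW}.

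In dimension $8$ the relevant minimal surface is Simons' cone
\[
S=\{X=(x,y)\in\R^4\times\R^4:\ |x|=|y|\}.
\]
The region $\{|x|<|y|\}$ is foliated by smooth minimal hypersurfaces $S^+_\varepsilon=\varepsilon^{-1}S_1^+$, $\varepsilon>0$ \cite{BDG,HS}. For the Allen--Cahn equation, Pacard and Wei \cite{PW} found stable solutions near these leaves, and Liu, Wang and Wei \cite{LWW1} used them to produce global minimizers. Building on this, Lee and Sarnataro \cite{LS} recently showed that the saddle solution is minimizing. For problem \eqref{FB}, stable solutions and a nontrivial global minimizer were obtained by Liu, Wang and Wei in \cite[Theorems 1 and 2]{LWW}. Our purpose is to give a short proof of these two theorems, in the following form. We write $N$ for the unit normal of $S_\varepsilon^+$ pointing to the side of the origin.

\begin{theorem}\label{stable}
For every sufficiently small $\varepsilon>0$, problem \eqref{FB} has a classical solution $u_\varepsilon$ in $\R^8$ with
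\begin{equation}\label{tube}
\Omega^\varepsilon=\{z+sN(z):\ z\in S_\varepsilon^+,\ -1+h_-(z)<s<1+h_+(z)\},
\end{equation}
where $|h_\pm(z)|\le C\varepsilon(1+\varepsilon|z|)^{-2}$, and $\|h_\pm\|_{C^k}\to0$ as $\varepsilon\to0$ for each $k$. This solution is stable: some function $\Phi>0$ on $\overline{\Omega^\varepsilon}$ satisfies
\begin{equation}\label{lin}
\Delta\Phi=0\ \text{ in }\Omega^\varepsilon,\qquad \Phi_\nu+H\Phi=0\ \text{ on }\partial\Omega^\varepsilon,
\end{equation}
where $\nu$ is the outer unit normal and $H=\dv_{\partial\Omega^\varepsilon}\nu$ is the mean curvature.
\end{theorem}

\begin{theorem}\label{mini}
The solution in Theorem \ref{stable} can be chosen to be a global minimizer, and it is not one dimensional.
\end{theorem}

Theorem \ref{mini} says more than its counterpart in \cite{LWW}. There the minimizer is a further solution, trapped between stable solutions on opposite sides of the cone, and the minimality of the stable solutions is left as a conjecture. We do not study uniqueness, so we do not claim that our $u_\varepsilon$ coincides with the one in \cite{LWW}. The catenoidal solutions and the monotone solutions in $\R^9$, which are also constructed there, are not considered here.

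We now describe the argument. The proof in \cite{LWW} solves a coupled system for the two free boundaries. It inverts the Jacobi operator and a nonlocal operator in weighted spaces and runs two nested fixed point arguments. The minimizer then requires symmetrization, a classification of blow-up cones, and a result on the contact of free and fixed boundaries. We proceed in the opposite order and minimize first. One formula (Lemma \ref{approx}) turns sub- and supersolutions of the Jacobi operator into barriers for \eqref{FB}. An elementary energy inequality (Lemma \ref{slide}) allows us to slide these barriers, and confines minimizers in large domains to within $O(\varepsilon)$ of the one dimensional profile around $S_\varepsilon^+$. Their free boundaries are then flat, hence smooth, and stability follows from minimality. Besides linear elliptic theory we quote two results, both also used in \cite{LWW}: the description of $S_1^+$, and the regularity of flat one-phase free boundaries.

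Several ideas are borrowed. Building barriers for \eqref{FB} from an expansion in Fermi coordinates and a supersolution of the Jacobi operator is Kamburov's method \cite{K}. That error terms which are odd in the normal variable do not move the interface is used in \cite{LWW}, and so is sliding along the foliation (see also \cite{LWW1}). Lemma \ref{slide} is a local form of the classical calibration argument; compare \cite{AAC}, and \cite{Z} for related energy comparisons in the Alt--Phillips problem. Section \ref{sec:stab} follows \cite{CJK} and \cite{FS}. The additional step which gives minimality near a prescribed leaf is a way of sliding \emph{across} the cone, in Proposition \ref{trap}.

\section{Barriers from Simons' cone}

Throughout, $\lambda=1/\varepsilon$ and $\Theta(t)=\max\{-1,\min\{t,1\}\}$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and in the two-sided bound $\asymp$, do not depend on $\lambda$.

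\subsection{The geometry of the foliation}

We use the following known properties of $\Sigma:=S_1^+$ (\cite{BDG,HS}; see also \cite{PW}). It is a smooth, connected, properly embedded minimal hypersurface, invariant under $O(4)\times O(4)$. Each ray from the origin in $\{|x|<|y|\}$ meets it exactly once, and transversally. Outside a compact set it is the normal graph over $S$ of a radial function
\[
\eta(r)=r^{-2}+o(r^{-2}).
\]
By elliptic estimates and interpolation, this expansion can be differentiated any number of times.

For $\lambda>0$ let $\Sigma_\lambda=\lambda\Sigma$, and let $d_\lambda$ be the signed distance to $\Sigma_\lambda$, positive at the origin. Put
\[
d_0=(|x|-|y|)/\sqrt2,\qquad d_{-\lambda}(x,y)=-d_\lambda(y,x).
\]
These are the signed distances to $S$ and to the mirror image of $\Sigma_\lambda$. The sets $\{d_\mu>0\}$ are nested, so $d_\mu$ is increasing in $\mu\in\R$. Moreover $d_\mu\to\pm\infty$ locally uniformly as $\mu\to\pm\infty$, and
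\begin{equation}\label{gap}
d_\lambda-d_0\asymp\frac{\lambda^3}{(\lambda+|X|)^2}\asymp d_0-d_{-\lambda}\qquad\text{in }\R^8 .
\end{equation}
By scaling, symmetry and compactness, it suffices to check \eqref{gap} for $d_1-d_0$ and large $|X|$. The points $z_0\in S$ and $z_1\in\Sigma$ nearest to $X$ then have norms comparable to $|X|$. By the triangle inequality, $(d_1-d_0)(X)$ lies between the least and the greatest of $\dist(z_0,\Sigma)$, $\dist(z_1,S)$ and $\eta(|z_0|)$. All three are comparable to $|X|^{-2}$.

Let $M$ be either $\Sigma_\lambda$ or $S\cap\{|z|>\lambda/2\}$. Write $r=|z|$ for $z\in M$, let $N$ be the gradient of the signed distance, and let $A=DN$ be the shape operator. The principal curvatures of $S$ are $0$ and $\pm1/r$, the latter three times each, so $\tr A^3=0$ on $S$. Those of $\Sigma$ differ from them by $O(r^{-4})$. After scaling we have, on $M$,
\begin{equation}\label{curv}
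r\ge c\lambda,\qquad |\nabla^kA|\le C_kr^{-1-k},\qquad |\tr A^3|\le C\lambda^3r^{-6},
\end{equation}
and the Fermi coordinates $X=z+sN(z)$ are valid for $|s|<c\lambda$.

The Jacobi operator is $L=\Delta_M+|A|^2$. On radial functions on $S$ it equals $\partial_r^2+6r^{-1}\partial_r+6r^{-2}$, so that
\begin{equation}\label{cone}
Lr^{-2}=0,\qquad Lr^{-5/2}=-\tfrac14r^{-9/2}\qquad\text{on }S.
\end{equation}

\begin{lemma}\label{psi}
There is a smooth function $\psi$ on $\Sigma$ such that $\psi\asymp r^{-2}$, $|\nabla^k\psi|\le C_kr^{-2-k}$ and $L\psi=-r^{-9/2}$.
\end{lemma}

\begin{proof}
Dilations generate the Jacobi field $\zeta=|z\cdot N|>0$. Near infinity $\zeta=(\eta-r\eta')/\sqrt{1+\eta'^2}$, so $\zeta\asymp r^{-2}$ and $|\nabla^k\zeta|\le C_kr^{-2-k}$. Let $l$ be the arc length on the profile curve of $\Sigma$, measured from $\{x=0\}$, and let $G=|x|^3|y|^3$. For $g=g(l)$ we have $L(\zeta g)=(G\zeta)^{-1}(G\zeta^2g')'$. Take $\psi=\zeta g$ with
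\[
g'(l)=-\frac1{G\zeta^2}\int_0^lG\zeta\,r^{-9/2},\qquad g(\infty)=1 .
\]
Near $l=0$, the functions $G/l^3$, $\zeta$ and $r$ are smooth, even and positive, so $g$ is smooth and even. At infinity $G\asymp l^6$ and $r\asymp l$, so $g^{(k)}=O(l^{-1/2-k})$ for $k\ge1$. In particular $1\le g\le C$, and the lemma follows.
\end{proof}

\subsection{Construction of the approximate solutions}

\begin{definition}
A $C^2$ function $W$ is a \emph{strict subsolution} if
\[
\Delta W>0\text{ on }\{|W|\le1\},\quad |\nabla W|>1\text{ on }\{W=-1\},\quad |\nabla W|<1\text{ on }\{W=1\}.
\]
It is a \emph{strict supersolution} if $-W$ is a strict subsolution.
\end{definition}

Set $a=|A|^2$, $b=\tr A^4$ and $p(t)=t^3/6-t/2$. Let $q(z,t)$ be the odd polynomial in $t$ determined by
\begin{equation}\label{q}
q_{tt}=bt^3+a^2tp'(t)-p(t)\Delta_Ma,\qquad q_t(z,\pm1)=-a^2/3 .
\end{equation}
The two boundary conditions are the same, since $q_t$ is even. The coefficients of $q$ are $O(r^{-4})$. Given a function $f$ on $M$, put $t=s+f(z)$ and define, in the layer $\{|t|\le3\}$,
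\begin{equation}\label{W}
W=t+a\,p(t)+q(z,t)-\tfrac12|\nabla f|^2\,t-\tfrac14(Lf)\,t^2 .
\end{equation}
The last term is chosen so that all three inequalities in the definition are decided by the sign of $Lf$.

\begin{lemma}\label{approx}
Let $f$ be smooth, with $|\nabla^kf|\le K\lambda^2r^{-2-k}$ for $0\le k\le4$. If $\lambda$ is large depending on $K$, then $W=s+f+O(r^{-2})$ and
\begin{align*}
\Delta W&=\tfrac12Lf+O(\lambda^2r^{-5})&&\text{in }\{|t|\le3\},\\
|\nabla W|^2&=1\mp Lf+O(\lambda^2r^{-5})&&\text{on }\{W=\pm1\},
\end{align*}
with constants depending only on $K$.
\end{lemma}

\begin{proof}
Write $E=\lambda^2r^{-5}$. Since $r\ge c\lambda$, both $f$ and $s$ are bounded in the layer. The last three terms of \eqref{W} are $O(\lambda^2r^{-4})$, and so is $a(p(t)-p(s))$. Hence
\begin{equation}\label{Wexp}
W=s+f+a\,p(s)+O(\lambda^2r^{-4}),
\end{equation}
and each of the first two derivatives in $z$, at fixed $s$, gains a factor $r^{-1}$ in the remainder. This gives the first assertion.

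In Fermi coordinates
\[
\Delta=\partial_s^2+\tr\big(A(I+sA)^{-1}\big)\partial_s+\Delta_s ,
\]
where $\Delta_s=\Delta_M+O(r^{-1})\nabla^2+O(r^{-2})\nabla$ is the Laplacian of the parallel hypersurface. By \eqref{curv} and $\tr A=0$,
\[
\tr\big(A(I+sA)^{-1}\big)=-as+s^2\tr A^3-bs^3+O(r^{-5})=af-at-bt^3+O(E).
\]
Using $W_s=1+ap'(t)+O(\lambda^2r^{-4})$ and \eqref{Wexp}, we find
\begin{align*}
W_{ss}&=at+q_{tt}-\tfrac12Lf,\\
\tr\big(A(I+sA)^{-1}\big)W_s&=af-at-bt^3-a^2tp'(t)+O(E),\\
\Delta_sW&=\Delta_Mf+p(t)\Delta_Ma+O(E).
\end{align*}
By \eqref{q} the sum is $\frac12Lf+O(E)$.

Since $p(\pm1)=\mp1/3$, on $\{W=\pm1\}$ we have $t=\pm(1+a/3)+O(\lambda^2r^{-4})$. There $ap'(t)=a^2/3+O(E)$ and $q_t=-a^2/3+O(E)$. Therefore
\[
W_s=1-\tfrac12|\nabla f|^2\mp\tfrac12Lf+O(E),\qquad W_s^2=1-|\nabla f|^2\mp Lf+O(E).
\]
By \eqref{Wexp}, the tangential part of $\nabla W$ is $(I+sA)^{-1}(\nabla f+O(r^{-3}))$. Its squared length is $|\nabla f|^2+O(E)$. Adding the two contributions gives the last assertion.
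\end{proof}

Fix a smooth, odd, nondecreasing function $\beta$ which is the identity on $[0,3/2]$ and constant on $[2,\infty)$. From now on we replace $W$ by $\beta(W)$, extended by constants on the two sides of the layer. This function is smooth, and nothing has changed near $\{|W|\le1\}$. By Lemma \ref{approx}, there is $C=C(K)$ such that it is a strict subsolution if $Lf\ge C\lambda^2r^{-5}$, and a strict supersolution if $Lf\le-C\lambda^2r^{-5}$.

\begin{proposition}\label{barriers}
There are constants $\lambda_0,C_0$ and, for $|\mu|\ge\lambda_0$, strict subsolutions $W_\mu^-$ and strict supersolutions $W_\mu^+$ in $\R^8$, smooth in $(\mu,X)$, such that $w_\mu^\pm:=\Theta(W_\mu^\pm)$ satisfy
\begin{equation}\label{order}
\Theta(d_\mu-\omega_\mu)\le w_\mu^-\le\Theta(d_\mu)\le w_\mu^+\le\Theta(d_\mu+\omega_\mu),\qquad
\omega_\mu:=\frac{C_0|\mu|}{(|\mu|+|X|)^2}.
\end{equation}
\end{proposition}

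\begin{proof}
For $\mu=\lambda>0$, define $W_\lambda^\pm$ by taking $M=\Sigma_\lambda$ and $f=\pm K_0\lambda^{-1}\psi(z/\lambda)$. For $\lambda\ge K_0$, the hypothesis of Lemma \ref{approx} holds with $K$ independent of $K_0$, while
\[
\mp Lf=K_0\lambda^{3/2}r^{-9/2}\ge cK_0\lambda^2r^{-5}.
\]
Fixing $K_0$ large, we obtain a strict supersolution and a strict subsolution. In the layer we have $W_\lambda^\pm-d_\lambda=f+O(r^{-2})$ before composing with $\beta$, where $\pm f\asymp\lambda r^{-2}$ and $r\asymp\lambda+|X|$. Outside the layer $w_\lambda^\pm=\Theta(d_\lambda)$, since $|f|\le1$ for large $\lambda$. This proves \eqref{order} for large $\lambda$. Finally set $W^\pm_{-\lambda}(x,y)=-W^\mp_\lambda(y,x)$.
\end{proof}

\section{Energy minimizers near the leaves---Proof of Theorem \ref{mini}}

\subsection{A sliding lemma}

The next lemma requires no regularity of the minimizer and no strict inequality on the boundary. Inequalities hold almost everywhere, or in the sense of traces.

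\begin{lemma}\label{slide}
Let $u$ be a minimizer in a bounded Lipschitz domain $D$, and let $W_\sigma$, $\sigma\in[0,1]$, be a continuous path of strict subsolutions in $C^2(\overline D)$. If $\Theta(W_0)\le u$ in $D$, and $\Theta(W_\sigma)\le u$ on $\partial D$ for all $\sigma$, then $\Theta(W_1)\le u$ in $D$. The same holds for strict supersolutions with the inequalities reversed.
\end{lemma}

\begin{proof}
By compactness there is $\delta\in(0,1)$ such that every $W=W_\sigma$ satisfies $\Delta W>0$ where $|W|\le1+\delta$, $|\nabla W|>1$ where $|W+1|\le\delta$, and $|\nabla W|<1$ where $|W-1|\le\delta$. We can pass from $W_0$ to $W_1$ in finitely many steps of size at most $\delta$ in the uniform norm. So it is enough to show that $\Theta(W-\delta)\le u$ implies $\Theta(W)\le u$.

Let $w=\Theta(W)$ and $v=\min\{u,w\}$. Then $w-v=\max\{u,w\}-u\in H_0^1(D)$. Since $J(v)+J(\max\{u,w\})=J(u)+J(w)$, the minimality of $u$ gives $J(v)\le J(w)$. On the other hand, expanding $\chi_v|\nabla v-\nabla W|^2\ge0$ yields
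\[
|\nabla v|^2+\chi_v\ge2\nabla v\cdot\nabla W+(1-|\nabla W|^2)\chi_v ,
\]
and equality holds when $v$ is replaced by $w$. Subtracting and integrating by parts,
\begin{equation}\label{calib}
0\ge J(v)-J(w)\ge2\int_D(w-v)\Delta W+\int_D(1-|\nabla W|^2)(\chi_v-\chi_w).
\end{equation}
Now use $\Theta(W-\delta)\le v\le w$. Where $\chi_v>\chi_w$ we have $v<w=1$, so $1\le W<1+\delta$. Where $\chi_v<\chi_w$ we have $-1=v<w$, so $-1<W\le-1+\delta$. Thus the last integrand in \eqref{calib} is nonnegative. Where $v<w$ we have $-1<W<1+\delta$, so $\Delta W>0$. Hence \eqref{calib} forces $v=w$, that is, $w\le u$. For supersolutions, apply this to $-u$.
\end{proof}

\subsection{Location of the minimizers}

Let $\rho=(|x|+|y|)/\sqrt2\asymp|X|$ and $D_R=\{\rho<R\}$. Note that in the Fermi coordinates of $S$ we have $r=\rho$ and $s=d_0$. Since $\chi_{(-1,1)}$ is lower semicontinuous and truncation by $\Theta$ does not increase $J$, the direct method gives a minimizer $u_R$ in $D_R$ with
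\[
u_R=\Theta(d_\lambda)\quad\text{on }\partial D_R .
\]

\begin{proposition}\label{trap}
For all sufficiently large $\lambda$ and all $R>16\lambda$, we have $w_\lambda^-\le u_R\le w_\lambda^+$ in $D_R$.
\end{proposition}

\begin{proof}
Write $u=u_R$. For the lower bound we would like to slide $W^-_\mu$ from $\mu=-\infty$ to $\mu=\lambda$, but there are no barriers for $|\mu|<\lambda_0$. Steps 2 and 3 bridge this gap. By \eqref{gap} and \eqref{order}, there is a constant $C_1$ with
\begin{equation}\label{C1}
w^-_{-\lambda_0}\ge\Theta\big(d_0-C_1(1+\rho)^{-2}\big),\qquad
w^-_{\lambda_0}\le\Theta\big(d_0+C_1(1+\rho)^{-2}\big).
\end{equation}

\emph{Step 1: sliding from infinity.} By \eqref{order} and the monotonicity of $d_\mu$,
\begin{equation}\label{bdry}
w_\mu^+\ge u\ \text{ for }\mu\ge\lambda,\qquad w_\mu^-\le u\ \text{ for }\mu\le\lambda,\ |\mu|\ge\lambda_0,\qquad\text{on }\partial D_R .
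\end{equation}
For very large $\mu$ we have $w_\mu^+\equiv1$ and $w^-_{-\mu}\equiv-1$ in $D_R$. Lemma \ref{slide} gives $u\le w_\lambda^+$, and also
\begin{equation}\label{step1}
u\ge w^-_{-\lambda_0}\ge\Theta\big(d_0-C_1(1+\rho)^{-2}\big)\quad\text{in }D_R .
\end{equation}

\emph{Step 2: crossing the cone away from the vertex.} Let $m=2^{12}C_1$. On $M=S\cap\{r>\lambda/2\}$ consider
\[
f_\sigma(r)=m\big(\sigma(\lambda/r)^2-2(\lambda/r)^{5/2}\big),\qquad-1\le\sigma\le1 .
\]
Lemma \ref{approx} applies with $K$ depending only on $m$. By \eqref{cone},
\[
Lf_\sigma=\tfrac m2\lambda^{5/2}r^{-9/2}\ge c\lambda\cdot\lambda^2r^{-5}.
\]
For large $\lambda$ we therefore obtain a continuous path of strict subsolutions $V_\sigma$ on $\{\lambda\le\rho\le R\}$, with
\[
\Theta(V_\sigma)=\Theta\big(d_0+f_\sigma(\rho)+O(\rho^{-2})\big).
\]
If $\sigma=-1$ or $\rho=\lambda$, then $f_\sigma\le-m\lambda^2\rho^{-2}$, so $\Theta(V_\sigma)\le u$ by \eqref{step1}. If $\rho=R$, then $f_\sigma\le m\lambda^2\rho^{-2}$, whereas $d_\lambda-d_0\ge c\lambda^3\rho^{-2}$ by \eqref{gap}, so again $\Theta(V_\sigma)\le u$. In both cases the required size of $\lambda$ is independent of $R$. Lemma \ref{slide} gives $\Theta(V_1)\le u$. Since $f_1\ge\frac m2\lambda^2\rho^{-2}$ for $\rho\ge16\lambda$, we conclude that
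\begin{equation}\label{step2}
u\ge\Theta\big(d_0+\tfrac m4\lambda^2\rho^{-2}\big)\quad\text{for }16\lambda\le\rho\le R .
\end{equation}

\emph{Step 3: crossing the vertex.} By \eqref{step2}, $u\ge\Theta(d_0+4C_1)$ on $\partial D_{16\lambda}$. Let $e\in\R^8$ with $|e|=4C_1$. For $\mu\le-\lambda_0$ and $X\in\partial D_{16\lambda}$,
\[
w_\mu^-(X+e)\le\Theta\big(d_0(X+e)\big)\le\Theta\big(d_0(X)+4C_1\big)\le u(X).
\]
We slide the translated barriers $W_\mu^-(\cdot+e)$ in $D_{16\lambda}$, from very negative $\mu$ up to $-\lambda_0$. With \eqref{C1}, this gives $u\ge\Theta(d_0(\cdot+e)-C_1)$ in $D_{16\lambda}$. If $e$ points in the direction of $(x,0)$, then $d_0(X+e)=d_0(X)+2\sqrt2\,C_1$. Taking the supremum over a countable dense set of vectors $e$, we get
\begin{equation}\label{step3}
u\ge\Theta(d_0+C_1)\quad\text{in }D_{16\lambda}.
\end{equation}

\emph{Step 4: sliding up to the leaf.} By \eqref{C1}, \eqref{step2} and \eqref{step3}, $u\ge w^-_{\lambda_0}$ in all of $D_R$. In view of \eqref{bdry}, Lemma \ref{slide} applies to $W_\mu^-$, $\lambda_0\le\mu\le\lambda$, and gives $u\ge w_\lambda^-$.
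\end{proof}

\subsection{Regularity and passage to the limit}

We recall the regularity theorem for flat one-phase free boundaries (\cite{AC}, with \cite{KN} for the higher derivatives; see \cite{DS} for this form of the flatness hypothesis).

\begin{theorem}\label{flat}
There is $\delta_0>0$ with the following property. Suppose that $v\ge0$ minimizes $\int_{B_1}(|\nabla v|^2+\chi_{\{v>0\}})$ for its boundary values, and that
\[
(X\cdot e-\delta_0)^+\le v\le(X\cdot e+\delta_0)^+\quad\text{in }B_1\subset\R^8
\]
for a unit vector $e$. Then in $B_{1/2}$ the set $\{v>0\}$ is the region above a smooth graph in the direction $e$. The function $v$ is harmonic there, smooth up to the graph, and $|\nabla v|=1$ on the graph. The derivatives of the graph and of $v$ are bounded by constants depending only on their order.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mini}]
We construct a global minimizer with all the properties in Theorem \ref{stable} except stability, which is deduced in the next section. By Proposition \ref{trap} and \eqref{order},
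\begin{equation}\label{final}
\Theta(d_\lambda-\omega_\lambda)\le u_R\le\Theta(d_\lambda+\omega_\lambda),\qquad\omega_\lambda=C_0\varepsilon(1+\varepsilon|X|)^{-2}.
\end{equation}
Away from the $2C_0\varepsilon$-neighbourhoods of $\{d_\lambda=\pm1\}$, the function $u_R$ is therefore either locally constant, or bounded away from $\pm1$ and hence harmonic.

Let $d_\lambda(X_0)=-1$ and $B_1(X_0)\subset D_R$. In this ball $u_R<1$. Hence $1+u_R$ minimizes the one-phase energy there, because that energy is at least $J(v-1)$ for every $v$, with equality for $v=1+u_R$. Since $|D^2d_\lambda|\le C\varepsilon$ in the ball,
\[
1+d_\lambda(X)=\nabla d_\lambda(X_0)\cdot(X-X_0)+O(\varepsilon).
\]
By \eqref{final}, Theorem \ref{flat} applies when $\varepsilon$ is small. The resulting graph has height $O(\varepsilon)$, so by interpolation it has small slope, and it is also a normal graph over $\Sigma_\lambda$. The same argument applies to $1-u_R$ near $\{d_\lambda=1\}$.

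Thus, on any compact set and for large $R$, the function $u_R$ is a classical solution whose domain has the form \eqref{tube}. All derivatives of $u_R$ in this domain, and of $h_\pm$, are bounded independently of $R$ and $\varepsilon$. Along a sequence $R\to\infty$ the graphs converge smoothly on compact sets, and $u_R$ converges locally uniformly to a classical solution $u=u_\varepsilon$. Here $|u|<1$ between the two limit graphs by the strong maximum principle. The bound on $|h_\pm|$ follows from \eqref{final}, and interpolation gives $\|h_\pm\|_{C^k}\to0$.

To check minimality, let $v-u\in H_0^1(B)$ for a ball $B$, and extend $v$ by $u$. Take a cutoff $\theta$ which equals $1$ on $B$ and is supported in a larger ball $B'$. Then $v_R=v+(1-\theta)(u_R-u)$ satisfies $J(u_R;B')\le J(v_R;B')$. The gradients of $u_R$ are uniformly bounded and converge to $\nabla u$ off $\partial\Omega^\varepsilon$. Also $\chi_{u_R}\to\chi_u$ and $\chi_{v_R}\to\chi_v$ off $\partial\Omega^\varepsilon$. Dominated convergence gives $J(u;B')\le J(v;B')$.

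Finally, \eqref{final} shows that $u(0)=1$ and $u(0,y)=-1$ for all large $|y|$. A function of one linear variable is constant on some line through the origin in $\{x=0\}$. Hence $u$ is not one dimensional.
\end{proof}

\section{From minimality to stability---Proof of Theorem \ref{stable}}\label{sec:stab}

Let $u=u_\varepsilon$ be the minimizer just constructed. Its domain $\Omega=\Omega^\varepsilon$ is connected, $\nabla u$ and $H$ are bounded, and $\nabla u=u\nu$ on $\partial\Omega$. It remains to find $\Phi$. The argument is standard, and we include it for completeness.

\begin{lemma}\label{Q}
The quadratic form $Q(\phi)=\int_\Omega|\nabla\phi|^2+\int_{\partial\Omega}H\phi^2$ is continuous and nonnegative on $H^1(\Omega)$. For each $\delta>0$, the form $Q(\phi)+\delta\int_\Omega\phi^2$ is coercive.
\end{lemma}

\begin{proof}
Extend $u|_{\overline\Omega}$ to a smooth function $\tilde u$ on $\R^8$ with $\Theta(\tilde u)=u$ and $|\tilde u|>1$ outside $\overline\Omega$. For a ball $B$ and $\phi\in C_c^\infty(B)$, put $v=\tilde u+\tau\phi$ and $j(\tau)=J(\Theta(v);B)$. For small $\tau$, the boundary of $\{|v|<1\}$ moves with outer normal velocity $-v\phi/|\nabla v|$. After an integration by parts,
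\[
j'(\tau)=-2\int_{\{|v|<1\}}\phi\,\Delta v+\int_{\{|v|=1\}}v\phi\,\big(|\nabla v|-|\nabla v|^{-1}\big).
\]
Both integrands vanish at $\tau=0$. Since $u$ is harmonic, $\partial_\nu|\nabla u|=-H$ on $\partial\Omega$. So the $\tau$-derivative of $|\nabla v|$ along the moving boundary is $u(\phi_\nu+H\phi)$ at $\tau=0$. By minimality,
\[
0\le j''(0)=-2\int_\Omega\phi\,\Delta\phi+2\int_{\partial\Omega}\phi(\phi_\nu+H\phi)=2Q(\phi).
\]
Moreover,
\[
\int_{\partial\Omega}\phi^2=\int_\Omega\dv(\phi^2u\nabla u)\le C\int_\Omega\big(\phi^2+|\phi||\nabla\phi|\big).
\]
By density, $Q$ is continuous and nonnegative on $H^1(\Omega)$, and $Q(\phi)\ge\frac12\|\nabla\phi\|_2^2-C\|\phi\|_2^2$. A convex combination of this inequality and $Q\ge0$ gives the coercivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For $k\ge1$ choose a nonzero function $0\le\xi_k\in C_c^\infty(\Omega\setminus\overline{B_k})$. By Lemma \ref{Q} and the Lax--Milgram theorem, there is $\Phi_k\in H^1(\Omega)$ with
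\[
-\Delta\Phi_k+k^{-1}\Phi_k=\xi_k\ \text{ in }\Omega,\qquad\partial_\nu\Phi_k+H\Phi_k=0\ \text{ on }\partial\Omega .
\]
Testing with the negative part shows $\Phi_k\ge0$, so $\Phi_k>0$ in $\Omega$ by the strong maximum principle. Multiply $\Phi_k$ by a constant so that it equals $1$ at a fixed point of $\Omega$.

On each compact subset of $\overline\Omega$ the equation is homogeneous for large $k$, and Harnack's inequality holds up to the boundary, uniformly in $k$. Indeed, if $g$ is smooth and $g_\nu=H$, then $e^g\Phi_k$ satisfies a Neumann condition, and \cite[Theorem 8.20]{GT} applies after even reflection. So the $\Phi_k$ are bounded above and away from zero on compact subsets of $\overline\Omega$. By Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\overline\Omega)$ to a positive solution $\Phi$ of \eqref{lin}.
\end{proof}

\end{document}
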